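\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\dM}{{\partial\M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ptt}{\PP^{\ft\ft}}
\newcommand{\Ptn}{\PP^{\ft\fn}}
\newcommand{\Pnt}{\PP^{\fn\ft}}
\newcommand{\Pnn}{\PP^{\fn\fn}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BH}{\mathcal{BH}}
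\newcommand{\Id}{\operatorname{Id}}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Double forms: A short proof of the regular ellipticity\\ of the bilaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Leder proved that the bilaplacian on double forms over a compact
Riemannian manifold is regular elliptic under four sets of boundary conditions.
We give a short proof of their theorem, in which an energy identity on the
half-line and an algebraic homotopy take the place of the explicit solution of
the boundary symbol equations. The four problems are treated at once. The energy
identity also gives ellipticity with a parameter, from which their Hodge-like
decomposition follows in a few steps.
\end{abstract}

\tableofcontents

\section{Introduction}

The curl-curl and div-div operators of elasticity \cite{Gur72} extend to any
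compact Riemannian manifold with boundary $(\M,\g)$. There they act on the spaces
$\Omega^{k,m}(\M)$ of double forms, which are the sections of
$\Lambda^kT^*\M\otimes\Lambda^mT^*\M$ \cite{Cal61,Kul72}. Each factor carries a
covariant exterior derivative and a codifferential, written $d,\delta$ for the
first factor (the form part) and $d_V,\delta_V$ for the second (the vector part).
Taking one operator from each factor gives
\begin{equation}
\begin{aligned}
\bH&=\half(dd_V+d_Vd)+D, &\qquad \bH^*&=\half(\delta\delta_V+\delta_V\delta)+D^*,\\
\bF&=\half(d\delta_V+\delta_Vd)+S, &\qquad \bF^*&=\half(\delta d_V+d_V\delta)+S^*,
\end{aligned}
\label{eq:HF}
\end{equation}
where $D$ and $S$ are arbitrary smooth bundle maps of bidegrees $(1,1)$ and
$(1,-1)$. Kupferman and Leder \cite{KL21a} introduced the double bilaplacian
\[
\bB=\bH\bH^*+\bH^*\bH+\bF^*\bF+\bF\bF^*,
\]
together with four boundary projections $\Ptt,\Ptn,\Pnt,\Pnn$ and four first-order
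boundary operators $\fT,\fF,\fF^*,\fT^*$, whose definitions we recall in
Section~\ref{sec:prelim}. Their main theorem is the following.

\begin{theorem}
\label{thm:main}
For all $(\M,\g)$, $(k,m)$, $D$ and $S$, the operator $\bB$ on $\Omega^{k,m}(\M)$
is regular elliptic, in the sense of Lopatinskij-Shapiro, when coupled with any
one of
\[
\begin{aligned}
\fB_{\ft\ft}&=(\Ptt,\fT,\ \Ptn,\fF,\ \Pnt,\fF^*,\ \Ptt\bH^*,\fT\bH^*),\\
\fB_{\fn\fn}&=(\Pnn,\fT^*,\ \Pnt,\fF^*,\ \Ptn,\fF,\ \Pnn\bH,\fT^*\bH),\\
\fB_{\ft\fn}&=(\Ptn,\fF,\ \Ptt,\fT,\ \Pnn,\fT^*,\ \Ptn\bF^*,\fF\bF^*),\\
\fB_{\fn\ft}&=(\Pnt,\fF^*,\ \Pnn,\fT^*,\ \Ptt,\fT,\ \Pnt\bF,\fF^*\bF).
\end{aligned}
\]
\end{theorem}

The proof in \cite{KL21a} computes the symbols of the eight operators in
$\fB_{\ft\ft}$, evaluates them on the general decaying solution of an ordinary
differential equation, and solves the resulting system in eight unknowns by
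elimination. The other three problems are then reached by Hodge duality.

The proof below needs neither the symbols of the second- and third-order boundary
operators nor the elimination. We describe it for $\fB_{\ft\ft}$. Let $\sigma$ be
a decaying solution of the homogeneous model problem on the half-line, with
tangential frequency $\xi\neq0$. The first six boundary conditions say that
$d\sigma$, $d_V\sigma$ and the tangential part of $\sigma$ in either factor vanish
at the origin. The model of $\bB$ is
\[
\Delta^2=\delta\Delta d+\delta_V\,d\delta\,d_V+dd_V\,\delta\delta_V ,
\]
and each of the three terms is nonnegative when paired with $\sigma$. This forces
$d\sigma=0$ and $\bH^*\sigma=0$, and by symmetry $d_V\sigma=0$. Contracting with
$\xi$ in both factors now produces a potential, $\sigma=\bH\alpha$, for which
$\|\sigma\|^2=\ip{\alpha}{\bH^*\sigma}=0$.

The same argument applies to $\bB+\lambda$ for $\lambda>0$. This shows that the
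four problems have index zero, and leads directly to the second theorem of
\cite{KL21a}. For it one assumes the exactness relations
\begin{equation}
\bH\bH=0,\quad \bF\bF=0,\quad \bH\bF=0,\quad \bF\bH=0,\quad
\bH\bF^*=0,\quad \bF^*\bH=0,
\label{eq:exact}
\end{equation}
and hence their formal adjoints, for the compositions whose middle space is a
given $\Omega^{k,m}(\M)$. Consider the subspaces of $\Omega^{k,m}(\M)$,
\[
\begin{gathered}
\mathcal{EE}=\bH\ker(\Ptt,\fT),\qquad \mathcal{CC}=\bH^*\ker(\Pnn,\fT^*),\\
\mathcal{EC}=\bF\ker(\Ptn,\fF),\qquad \mathcal{CE}=\bF^*\ker(\Pnt,\fF^*),\qquad
\BH=\ker(\bH,\bH^*,\bF,\bF^*).
\end{gathered}
\]
The $W^{s,p}$-versions of the first four are obtained by taking potentials of
class $W^{s+2,p}$. The $W^{s,p}$-version of $\BH$ is its closure in $W^{s,p}$.

\begin{theorem}
\label{thm:decomp}
If \eqref{eq:exact} holds, then there is an $L^2$-orthogonal decomposition into
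closed subspaces,
\[
\Omega^{k,m}(\M)=\mathcal{EE}\oplus\mathcal{CC}\oplus\mathcal{EC}\oplus
\mathcal{CE}\oplus\BH .
\]
For every integer $s\ge0$ and $2\le p<\infty$, the $W^{s,p}$-versions of these
spaces are closed, and form an $L^2$-orthogonal, topologically direct
decomposition of $W^{s,p}\Omega^{k,m}(\M)$.
\end{theorem}

Both theorems, and the operators in them, are due to Kupferman and Leder, who
applied them to Saint-Venant compatibility and stress potentials in \cite{KL21b}.
The later works \cite{KL25,Led25} obtain Hodge-like decompositions without
exactness assumptions, using overdetermined ellipticity and pseudodifferential
corrections. We know of no proof of Theorem~\ref{thm:main} other than the
original one. Our tools are classical. Integration by parts on the half-line is a
standard way to verify the Lopatinskij-Shapiro condition; see \cite{Plo24} for a
recent fourth-order example with a parameter. The homotopy is the usual
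contraction of the Koszul complex. The potentials in the proof of
Theorem~\ref{thm:decomp} are those chosen in \cite{KL21a}, following the
Hodge theory of \cite{Sch95}. We use no lemma of \cite{KL21a}. The proof of
Theorem~\ref{thm:main} is self-contained, and that of Theorem~\ref{thm:decomp}
quotes only the general theorem on elliptic problems with a parameter.

In Section~\ref{sec:prelim} we recall the definitions and set up a notation
common to the four problems. Section~\ref{sec:elliptic} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:decomp} proves
Theorem~\ref{thm:decomp}. An integration by parts formula on $\M$, needed only in
Section~\ref{sec:decomp}, is proved in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Double forms and boundary operators}

Let $n=\dim\M$, let $\nabla$ be the Levi-Civita connection, and let $\{E_i\}$ be a
local orthonormal frame. Operations on forms act on the form part of a double
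form, unless they carry the label $V$, in which case they act on the vector part.
No signs are involved, so algebraic operations on different parts commute. We have
\[
d=\sum_i E_i^\flat\wedge\nabla_{E_i},\qquad \delta=-\sum_i i_{E_i}\nabla_{E_i}.
\]
The corresponding objects of the Riemannian manifold $\dM$ are written
$\nabla^0,d_0,\delta_0$. We write $(\cdot,\cdot)$ for pointwise inner products,
$\ip{\cdot}{\cdot}$ for $L^2$ inner products, and $\ker(L_1,L_2,\dots)$ for a
joint kernel.

Let $\nu$ be the inward unit normal and $j:\dM\to\M$ the inclusion. Set
$\PP^\ft=j^*$ and $\PP^\fn=j^*i_\nu$, so that along the boundary
\begin{equation}
\omega=\PP^\ft\omega+\nu^\flat\wedge\PP^\fn\omega .
\label{eq:split}
\end{equation}
For $a,b\in\{\ft,\fn\}$ set $\PP^{ab}=\PP^a\PP^b_V$. The first-order boundary
operators are
\begin{equation}
\begin{aligned}
\fT&=\half(\Pnt d-d_0\Pnt)+\half(\Ptn d_V-d_{0,V}\Ptn),\\
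\fF&=\half(\Pnn d-d_0\Pnn)-\half(\Ptt\delta_V+\delta_{0,V}\Ptt),\\
\fF^*&=-\half(\Ptt\delta+\delta_0\Ptt)+\half(\Pnn d_V-d_{0,V}\Pnn),\\
\fT^*&=-\half(\Ptn\delta+\delta_0\Ptn)-\half(\Pnt\delta_V+\delta_{0,V}\Pnt).
\end{aligned}
\label{eq:TF}
\end{equation}

\subsection{A common notation for the four problems}

Write $\bar\ft=\fn$ and $\bar\fn=\ft$. For a label $R=ab$, put
$\bar R=\bar a\bar b$. The letter $a$ selects operators on the form part according
to the table
\[
\begin{array}{c|cccc|cc}
a & X & X_0 & P & Q & c(v) & c_0(v)\\ \hline
\ft & d & d_0 & \PP^\ft & \PP^\fn & v^\flat\wedge & v^\flat\wedge\\
\fn & \delta & -\delta_0 & \PP^\fn & -\PP^\ft & -i_v & i_v
\end{array}
\]
where $c$ acts on forms over $\M$ and $c_0$ on forms over $\dM$. In the same way,
$b$ selects operators $Y,Y_0,P_V,Q_V,c^V,c_0^V$ on the vector part. In both rows,
\[
X=\sum_i c(E_i)\nabla_{E_i},\qquad X^*=-\sum_i c(E_i)^*\nabla_{E_i},
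\]
and likewise for $X_0$ in terms of $c_0$ and $\nabla^0$. The anticommutation
relations of exterior algebra read
\begin{equation}
c(v)c(w)+c(w)c(v)=0,\qquad c(v)c(w)^*+c(w)^*c(v)=(v,w).
\label{eq:CAR}
\end{equation}
By \eqref{eq:split}, at a boundary point the map $\omega\mapsto(P\omega,Q\omega)$
is an isometry onto two copies of the exterior algebra of $\dM$. In these
coordinates, and again in both rows,
\begin{equation}
c(v)=\begin{pmatrix}c_0(v)&0\\0&-c_0(v)\end{pmatrix}
\quad\text{for $v$ tangent to $\dM$},\qquad
c(\nu)=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\label{eq:blocks}
\end{equation}

Let $A_{\ft\ft},A_{\ft\fn},A_{\fn\ft},A_{\fn\fn}$ stand for $\bH,\bF,\bF^*,\bH^*$,
and let $T_{\ft\ft},T_{\ft\fn},T_{\fn\ft},T_{\fn\fn}$ stand for
$\fT,\fF,\fF^*,\fT^*$. Then \eqref{eq:HF} and \eqref{eq:TF} become
\begin{equation}
\begin{aligned}
A_R&=\half(XY+YX)+\text{a bundle map},\\
T_R&=\half(QP_VX-X_0QP_V)+\half(PQ_VY-Y_0PQ_V),
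\end{aligned}
\label{eq:AT}
\end{equation}
and $A_{\bar R}$ is the formal adjoint of $A_R$. With
$\Gamma_R=(\PP^{R},T_R)=(PP_V,T_R)$, the operators in Theorem~\ref{thm:main} are
\[
\bB=\sum_R A_{\bar R}A_R,\qquad
\fB_R=(\Gamma_{ab},\ \Gamma_{a\bar b},\ \Gamma_{\bar ab},\ \Gamma_RA_{\bar R}).
\]

\section{Elliptic theory of double bilaplacians}
\label{sec:elliptic}

\subsection{The Lopatinskij-Shapiro condition}

Fix $x\in\dM$ and $\xi\in T^*_x\dM$. The \emph{model} of a differential operator
is its principal part at $x$, with the derivative along a tangent vector $v$ of
$\dM$ replaced by $\mathrm{i}\xi(v)$, and the derivative along $\nu$ replaced by
$\partial=d/dr$. It acts on functions of $r\in[0,\infty)$ with values in the
complexified fiber at $x$. Boundary operators, including $P$ and $Q$, are
evaluated at $r=0$. The model of a composition is the composition of the models.

\begin{definition}[{\cite[Sec.~20.1]{Hor07}}]
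An operator $L$ with a list of boundary operators $\fB$ is \emph{regular elliptic}
if the principal symbol of $L$ is invertible at every nonzero covector and, for
all $x$ and $\xi\ne0$, the model of $\fB$ maps the bounded solutions of the model
equation $Lu=0$ bijectively onto the space of boundary data at $x$.
\end{definition}

(The convention in \cite{KL21a} has the opposite sign of $\partial$. By
homogeneity, this amounts to replacing $\xi$ by $-\xi$.) If $L$ has principal
symbol $|\zeta|^4\Id$, we say that $(L,\fB)$ satisfies \emph{Agmon's condition} if
the same bijectivity holds for the model equation $Lu+\lambda u=0$ whenever
$\lambda\ge0$ and $(\xi,\lambda)\neq(0,0)$. Taking $\lambda=0$ shows that it
implies regular ellipticity.

\subsection{Operators on the half-line}

Fix $R=ab$. For the rest of this section all operators are replaced by their
models. Functions on $[0,\infty)$ are smooth and decay exponentially along with
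their derivatives, and $\ip{\cdot}{\cdot}$ is their Hermitian $L^2$ product. With
$e=\mathrm{i}c(\xi^\sharp)$,
\[
X=e+c(\nu)\partial,\qquad X^*=e^*-c(\nu)^*\partial,\qquad
X_0=\mathrm{i}c_0(\xi^\sharp).
\]
The operators $X,X^*$ commute with $Y,Y^*$, and by \eqref{eq:CAR},
\[
XX^*+X^*X=YY^*+Y^*Y=\Delta,\qquad\text{where}\quad \Delta=|\xi|^2-\partial^2 .
\]
Hence $A_R=XY$, $A_{\bar R}=X^*Y^*$ and $\bB=(XX^*+X^*X)(YY^*+Y^*Y)=\Delta^2$.
The same computation shows that the principal symbol of $\bB$ at any covector
$\zeta$ of $\M$ is $|\zeta|^4\Id$.

From \eqref{eq:blocks} we read off
\begin{gather}
PX=X_0P,\qquad QX=P\partial-X_0Q,\qquad QX^*=-X_0^*Q,
\label{eq:rules}\\
\ip{Xu}{v}=\ip{u}{X^*v}-(Pu,Qv),
\label{eq:green1}
\end{gather}
and the same rules hold for $Y$. In particular, \eqref{eq:green1} has no boundary
term if $Pu=0$ or $v(0)=0$. By \eqref{eq:rules}, each of the expressions
$QP_VX+X_0QP_V$ and $PQ_VY+Y_0PQ_V$ equals $PP_V\partial$, so \eqref{eq:AT}
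simplifies to
\begin{equation}
T_R=QP_VX-Y_0PQ_V=PQ_VY-X_0QP_V .
\label{eq:T}
\end{equation}

\begin{lemma}
\label{lem:green2}
If $\Gamma_Ru=0$, then $\ip{XYu}{v}=\ip{u}{X^*Y^*v}$ for every $v$.
\end{lemma}

\begin{proof}
We have $PP_Vu=0$, hence also $PP_VXu=X_0PP_Vu=0$. Apply \eqref{eq:green1} twice,
split each boundary term into its two components, and use
$Q_VY^*=-Y_0^*Q_V$:
\[
\begin{aligned}
\ip{u}{X^*Y^*v}-\ip{YXu}{v}&=(P_VXu,Q_Vv)+(Pu,QY^*v)\\
&=(QP_VXu,QQ_Vv)-(PQ_Vu,Y_0^*QQ_Vv).
\end{aligned}
\]
By \eqref{eq:T} this equals $(T_Ru,QQ_Vv)=0$.
\end{proof}

\begin{lemma}
\label{lem:homotopy}
Let $\xi\ne0$. If $Xu=Yu=X^*Y^*u=0$ and $Pu=P_Vu=0$, then $u=0$.
\end{lemma}

\begin{proof}
Let $K=e^*/|\xi|^2$, and let $K_V$ be its counterpart for $Y$. By \eqref{eq:CAR},
\[
XK+KX=\Id,\qquad YK_V+K_VY=\Id .
\]
Thus $u=XKu$. Since $YKu=KYu=0$, also $Ku=YK_VKu$. By \eqref{eq:blocks}, both $K$
and $K_V$ preserve the conditions $Pu=0$ and $P_Vu=0$. Therefore \eqref{eq:green1}
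applies twice without boundary terms, and gives
\[
\|u\|^2=\ip{Ku}{X^*u}=\ip{K_VKu}{Y^*X^*u}=0. \qedhere
\]
\end{proof}

\subsection{Ellipticity of the double bilaplacian}

Theorem~\ref{thm:main} is the case $\lambda=0$ of the following statement.

\begin{theorem}
\label{thm:agmon}
For every label $R$, the pair $(\bB,\fB_R)$ satisfies Agmon's condition.
\end{theorem}

\begin{proof}
Let $\lambda\ge0$, $(\xi,\lambda)\ne(0,0)$, and let $N$ be the rank of
$\Lambda^kT^*\M\otimes\Lambda^mT^*\M$. The even polynomial
$(|\xi|^2-z^2)^2+\lambda$ has no root on the imaginary axis. So the bounded
solutions of $(\Delta^2+\lambda)\sigma=0$ decay exponentially and form a space of
dimension $2N$. The space of boundary data has the same dimension. Indeed, the
targets of the four projections $\PP^{a'b'}$ have total rank $N$ by
\eqref{eq:split}, each $T_{a'b'}$ has the same target as $\PP^{a'b'}$, and
$\Gamma_RA_{\bar R}$ has the same target as $\Gamma_{\bar R}$. It therefore
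suffices to show that a decaying solution with $\fB_R\sigma=0$ vanishes.

\emph{The boundary conditions.} Since $\PP^{ab}\sigma=\PP^{a\bar b}\sigma=0$, we
have $P\sigma=0$, and so $PX\sigma=X_0P\sigma=0$. Since $P\sigma=0$, formula
\eqref{eq:T} for the labels $ab$ and $a\bar b$ turns the conditions
$T_{ab}\sigma=T_{a\bar b}\sigma=0$ into
$\PP^b_VQX\sigma=\PP^{\bar b}_VQX\sigma=0$, that is, $QX\sigma=0$. Thus $X\sigma$
vanishes at $r=0$. The labels $ab$ and $\bar ab$ give the corresponding facts for
the vector part. Setting $f=X^*Y^*\sigma$, we have shown that
\begin{equation}
P\sigma=P_V\sigma=0,\qquad (X\sigma)(0)=(Y\sigma)(0)=0,\qquad \Gamma_Rf=0 .
\label{eq:bc}
\end{equation}

\emph{The energy identity.} Expand
\[
\Delta^2=X^*X\Delta+XX^*(Y^*Y+YY^*)=X^*\Delta X+Y^*XX^*Y+XYX^*Y^* .
\]
By \eqref{eq:bc}, \eqref{eq:green1} and Lemma~\ref{lem:green2}, the following
integrations by parts have no boundary terms:
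\[
\begin{aligned}
\ip{X^*\Delta X\sigma}{\sigma}&=\ip{\Delta X\sigma}{X\sigma}
   =|\xi|^2\|X\sigma\|^2+\|\partial X\sigma\|^2,\\
\ip{Y^*XX^*Y\sigma}{\sigma}&=\ip{XX^*Y\sigma}{Y\sigma}=\|X^*Y\sigma\|^2,\\
\ip{XYf}{\sigma}&=\|f\|^2 .
\end{aligned}
\]
Pairing the equation $(\Delta^2+\lambda)\sigma=0$ with $\sigma$, we obtain
\[
\lambda\|\sigma\|^2+|\xi|^2\|X\sigma\|^2+\|\partial X\sigma\|^2
+\|X^*Y\sigma\|^2+\|f\|^2=0 .
\]
If $\lambda>0$, then $\sigma=0$. If $\lambda=0$, then $\xi\ne0$, so $X\sigma=0$
and $f=0$. Interchanging the roles of the two factors gives $Y\sigma=0$, and
Lemma~\ref{lem:homotopy} yields $\sigma=0$.
\end{proof}

\section{Bilaplacian decomposition of double forms}
\label{sec:decomp}

\subsection{Bilaplacian analysis}

We return to the operators on $\M$. Throughout, $s\ge0$ is an integer, and
$W^{s,p}$ denotes a Sobolev space of double forms of the appropriate bidegree. The
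counterpart of Lemma~\ref{lem:green2} on $\M$ is proved in the appendix:

\begin{lemma}
\label{lem:greenM}
Let $\psi\in W^{2,p}$ and $\eta\in W^{2,q}$, where $1<p<\infty$ and $1/p+1/q=1$.
If $\Gamma_R\psi=0$, then $\ip{A_R\psi}{\eta}=\ip{\psi}{A_{\bar R}\eta}$.
\end{lemma}

We also use the classical theorem on elliptic problems with a parameter. It goes
back to \cite{Agm62,AV64}. See \cite{See69,Gru95} for vector bundles and $L^p$
spaces, and \cite{ADN64} for regularity.

\begin{theorem}
\label{thm:classical}
Let $L$ be a differential operator with principal symbol $|\zeta|^4\Id$ on a
vector bundle over $\M$. Let $\fB$ be a list of differential boundary operators of
order at most three, such that $(L,\fB)$ satisfies Agmon's condition. Then for
$1<p<\infty$, the map $L+\lambda:W^{s+4,p}\cap\ker\fB\to W^{s,p}$ is an
isomorphism for all sufficiently large $\lambda$. Moreover, every element of
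$W^{4,p}\cap\ker(L,\fB)$ is smooth.
\end{theorem}

\begin{proposition}
\label{prop:green}
For every $R$ there is a linear map $G_R$, continuous from $W^{s,p}$ to
$W^{s+4,p}\cap\ker\fB_R$ for all $s$ and $1<p<\infty$, such that
$\psi-\bB G_R\psi\in\BH$ for every $\psi$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:agmon} and~\ref{thm:classical}, the map
$\bB:W^{s+4,p}\cap\ker\fB_R\to W^{s,p}$ is a compact perturbation of an
isomorphism. It is thus Fredholm of index zero, and its kernel $\cN_R$ consists of
smooth forms. For $u\in W^{4,p}$ and $v\in W^{4,q}$, both in $\ker\fB_R$,
\[
\ip{\bB u}{v}=\sum_{R'}\ip{A_{R'}u}{A_{R'}v}.
\]
This follows from Lemma~\ref{lem:greenM}, using $\Gamma_{R'}v=0$ for
$R'\ne\bar R$ and $\Gamma_RA_{\bar R}u=0$ for $R'=\bar R$. Taking
$u=v\in\cN_R$ shows that $\cN_R\subset\BH$. Taking only $v\in\cN_R$ then shows that
the range of $\bB$ lies in $\cN_R^\perp$. Since the index is zero, the range
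equals $\cN_R^\perp$.

Let $\pi_R$ be the orthogonal projection onto $\cN_R$. Define $G_R\psi$ to be the
unique $u\in\ker\fB_R$ with $u\perp\cN_R$ and $\bB u=\psi-\pi_R\psi$. It depends
continuously on $\psi$ by the open mapping theorem, and by uniqueness it does not
depend on $s$ or $p$.
\end{proof}

\subsection{Orthogonal decomposition in manifolds with boundary}

Write $\cE_R=A_R\ker\Gamma_R$ and $\cE_0=\BH$ for the five subspaces in
Theorem~\ref{thm:decomp}, and $\cE_i^{s,p}$ for their Sobolev versions. The
relations \eqref{eq:exact} and their adjoints say that
\begin{equation}
A_{\bar R}A_{R'}=0\qquad\text{whenever } R'\ne R .
\label{eq:exact2}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Define
\[
\Pi_R=A_RA_{\bar R}G_R,\qquad \Pi_0=\Id-\sum_R\Pi_R .
\]
These maps are continuous on every $W^{s,p}$, and so preserve smoothness. Since
$\Gamma_RA_{\bar R}G_R=0$, the map $\Pi_R$ sends $W^{s,p}$ into $\cE_R^{s,p}$ and
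smooth forms into $\cE_R$. For smooth $\psi$, Proposition~\ref{prop:green} and
\eqref{eq:exact2} give
\[
A_{\bar R}\psi=A_{\bar R}\bB G_R\psi=A_{\bar R}\Pi_R\psi
=A_{\bar R}\sum_{R'}\Pi_{R'}\psi
\]
for every $R$, which means that $\Pi_0\psi\in\cE_0$. By density, $\Pi_0$ sends
$W^{s,p}$ into $\cE_0^{s,p}$. Hence the five spaces span, in both the smooth and
the Sobolev settings.

If $i\ne R$, then $A_{\bar R}$ annihilates $\cE_i$, so $\cE_R^{s,p}\perp\cE_i$ by
Lemma~\ref{lem:greenM}. Passing to the closure also gives
$\cE_0^{s,p}\perp\cE_R$. Consequently, if $\psi=\sum_i\psi_i$ with
$\psi_i\in\cE_i^{s,p}$, then
\begin{equation}
\ip{\psi_i}{\eta}=\ip{\psi_i}{\Pi_i\eta}=\ip{\psi}{\Pi_i\eta}
\qquad\text{for every smooth }\eta .
\label{eq:unique}
\end{equation}
This determines $\psi_i$. So the sum is direct and the $\Pi_i$ are its
projections. They are continuous, hence their ranges are closed, in $W^{s,p}$ as
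well as in $C^\infty$. Finally, $\cE_i=\Pi_i\Omega^{k,m}(\M)$ is dense in
$\cE_i^{s,p}$, so for $p\ge2$ the spaces $\cE_i^{s,p}$ are mutually orthogonal.
\end{proof}

For $s\ge2$, the space $\cE_0^{s,p}$ is the full joint kernel of the operators
$A_R$ in $W^{s,p}$. Indeed, if $\psi$ is in this kernel, then
$\ip{\psi}{\Pi_R\eta}=0$ by Lemma~\ref{lem:greenM}, and $\psi_R=0$ by
\eqref{eq:unique}.

\appendix

\section{Proof of the integration by parts formula}

\begin{proof}[Proof of Lemma~\ref{lem:greenM}]
We repeat the proof of Lemma~\ref{lem:green2}, keeping track of the second
fundamental form. At a point of $\dM$, choose an orthonormal basis
$E_1,\dots,E_{n-1}$ of principal directions, $\nabla_{E_i}\nu=\kappa_iE_i$, and
write $c_i=c_0(E_i)$ and $c_i^V=c_0^V(E_i)$. Differentiating \eqref{eq:split}
gives, for ordinary forms,
\[
\PP^\ft\nabla_{E_i}=\nabla^0_{E_i}\PP^\ft+\kappa_iE_i^\flat\wedge\PP^\fn,\qquad
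\PP^\fn\nabla_{E_i}=\nabla^0_{E_i}\PP^\fn-\kappa_i\,i_{E_i}\PP^\ft .
\]
In either row of the table, this reads
\[
P\nabla_{E_i}=\nabla^0_{E_i}P+\kappa_ic_iQ,\qquad
Q\nabla_{E_i}=\nabla^0_{E_i}Q-\kappa_ic_i^*P .
\]
On double forms, each factor contributes one such term. Set
$Z=\sum_i\kappa_ic_ic_i^V$. Using \eqref{eq:blocks} and $c_i^2=(c_i^V)^2=0$,
\[
\begin{aligned}
PP_VX&=\sum_{i<n}c_i\,PP_V\nabla_{E_i}=X_0PP_V+ZPQ_V,\\
QQ_VY^*&=\sum_{i<n}(c_i^V)^*\,QQ_V\nabla_{E_i}=-Y_0^*QQ_V-Z^*PQ_V .
\end{aligned}
\]
By the divergence theorem and \eqref{eq:blocks},
$\ip{X\psi}{\eta}=\ip{\psi}{X^*\eta}-\int_\dM(P\psi,Q\eta)$, and likewise for $Y$.
Since $PP_V\psi=0$,
\[
\begin{aligned}
&\ip{\psi}{X^*Y^*\eta}-\ip{YX\psi}{\eta}\\
&\quad=\int_\dM\big[(PP_VX\psi,PQ_V\eta)+(QP_VX\psi,QQ_V\eta)
   +(PQ_V\psi,QQ_VY^*\eta)\big]\\
&\quad=\int_\dM(QP_VX\psi-Y_0PQ_V\psi,\ QQ_V\eta).
\end{aligned}
\]
In the last step the two terms containing $Z$ cancel, and we integrated by parts
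on the closed manifold $\dM$. These steps are valid for $\psi\in W^{2,p}$ and
$\eta\in W^{2,q}$, as the forms and their first derivatives have traces in $L^p$
and $L^q$. Now average with the identity obtained by interchanging the two
factors. The bundle map in \eqref{eq:AT} contributes no boundary term, so
\[
\ip{\psi}{A_{\bar R}\eta}-\ip{A_R\psi}{\eta}=\int_\dM(T_R\psi,QQ_V\eta)=0 .
\qedhere
\]
\end{proof}

\end{document}
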